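\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\hP}{\widehat{\mathsf{P}}}
\newcommand{\hI}{\widehat{\mathsf{I}}}
\newcommand{\hT}{\widehat{\mathsf{T}}}
\newcommand{\Ind}{\mathsf{Ind}^{a}}
\newcommand{\Pro}{\mathsf{Pro}^{a}}
\newcommand{\Tate}{\mathsf{Tate}}
\newcommand{\elTate}{\mathsf{Tate}^{el}}
\newcommand{\Index}{\mathsf{Index}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\hGr}{\widehat{\mathit{Gr}}}
\newcommand{\Det}{\mathit{Det}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\PicZ}{\mathrm{Pic}^{\mathbb{Z}}}
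\newcommand{\op}{\mathrm{op}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{The Index Map as a Mayer--Vietoris Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Braunling, Groechenig and Wolfson on the index map: the $K$-theory torsor on Tate objects is multiplicative, its classifying map is an equivalence which agrees with Saito's up to sign, and it truncates to the determinantal torsor. We identify the $K$-theory of the Sato complex with a double mapping cylinder, so that the equivalence and the comparison with Saito's map are read off from one diagram. No localization theorem or relative $S$-construction is used, and the necessary facts about lattices are proved from the definitions.
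\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Braunling, Groechenig and Wolfson \cite{BGW}. That theorem answers a question of Kapranov and Drinfeld \cite[Problem 5.5.3]{Dr}, who suggested that the determinantal torsor of a Tate module should come from a torsor under the whole $K$-theory space. Saito \cite{Sa1,Sa2} obtained such a torsor from his equivalence of non-connective spectra $\Kb_{\elTate(\C)}\simeq\Sigma\Kb_{\C}$. In \cite{BGW} it is built from lattices, and then compared with Saito's torsor and with the determinant.

By a $K_\C$-torsor on a space we mean a map to $BK_\C$, and $\D^\times$ denotes the groupoid of isomorphisms in a category $\D$. The result has a general form and a form for rings.

\begin{theorem}[{\cite[Theorem 1.4]{BGW}}]\label{thm:general}
For an idempotent complete exact category $\C$ there is a natural map of infinite loop spaces
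\[
\Index\colon K_{\elTate(\C)}\to BK_\C
\]
with the following properties.
\begin{enumerate}
\item {\bf Torsor}: Its restriction to $\elTate(\C)^\times$ classifies the torsor $\Tc_K$ defined by the quotients of nested lattices (Definition \ref{def:index}).
\item {\bf Multiplicativity}: Each exact sequence $V_0\into V_1\onto V_2$ gives an equivalence $\Tc_K|_{V_0}\otimes\Tc_K|_{V_2}\simeq\Tc_K|_{V_1}$.
\item {\bf Delooping}: It is an equivalence.
\item {\bf Comparison}: Up to sign, it is the map induced by Saito's equivalence.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BGW}}]\label{thm:ring}
Let $R$ be a commutative ring. The torsor $\Tc_K$ extends to a natural $K$-theory torsor on the groupoid $\Tate(R)^\times$ of all Tate $R$-modules, with the following properties.
\begin{enumerate}
\item {\bf Multiplicativity}: Each exact sequence $V_0\into V_1\onto V_2$ of Tate modules gives an equivalence $\Tc_K|_{V_0}\otimes\Tc_K|_{V_2}\simeq\Tc_K|_{V_1}$.
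\item {\bf Determinant}: Its fiberwise $1$-truncation is the graded determinantal torsor.
\end{enumerate}
\end{theorem}

\begin{rmk}
As in \cite[Section 4]{BGW}, torsors and truncations in Theorem \ref{thm:ring} are taken in the Nisnevich topology. This cannot be avoided, since even the dimension torsor of a Tate module may have no global section \cite[Section 3.5]{Dr}. For a non-commutative ring there is no determinant to compare with. Theorem \ref{thm:general} still applies, and Section \ref{sub:alltate} describes its extension to non-elementary objects.
\end{rmk}

We approach the index map through its inverse, which can be written down without any choice of lattice. The inclusions of $\C$, $\Ind(\C)$ and $\Pro(\C)$ into $\elTate(\C)$ give a commuting square of connective $K$-theory spectra
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\Kk_\C\ar[r]\ar[d] & \Kk_{\Ind(\C)}\ar[d]\\
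\Kk_{\Pro(\C)}\ar[r] & \Kk_{\elTate(\C)}.
}}
\end{equation}
Two of its corners are contractible, so it defines a map $\Sigma\Kk_\C\to\Kk_{\elTate(\C)}$.

\begin{theorem}[{\bf Mayer--Vietoris}]\label{thm:mv}
The square \eqref{eq:square} is a homotopy pushout, and the index map is its boundary map, that is, the inverse of $\Sigma\Kk_\C\to\Kk_{\elTate(\C)}$.
\end{theorem}

This contains both the delooping and the comparison, because Saito's equivalence is defined by the same square. The proof rests on one observation. A chain of $n+1$ lattices cuts a Tate object into $n+2$ pieces, and $\Delta^1$ has $n+2$ simplices of dimension $n$. Matching pieces with simplices identifies the $K$-theory of chains of lattices with the double mapping cylinder of $\Kk_{\Ind(\C)}\leftarrow\Kk_\C\to\Kk_{\Pro(\C)}$.

\subsection*{Relation to Earlier Work}
The simplicial category of chains of lattices and the definition of the index map are due to \cite{BGW}. So is the idea of combining directedness of the lattices with additivity and the Eilenberg swindle. We keep these, and shorten the proof in three places.
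\begin{enumerate}
\item The comparison with Saito's map in \cite{BGW} passes through exact quotient categories, Schlichting's localization theorem \cite{Sch}, left and right relative $S$-constructions, a duality between them, and a computation of the boundary map. Proposition \ref{prop:cylinder} replaces all of this, and also proves that the index map is an equivalence.
\item The argument of \cite{BGW} imports from \cite{BGW-T} the directedness of the Sato Grassmannian, the straightening of exact sequences, and the equivalence $S_k\elTate(\C)\simeq\elTate(S_k\C)$. Here two short lemmas on subobjects in an abelian category take their place.
\item For rings we use Drinfeld's local existence of lattices. We do not need descent for $K$-theory or for Tate modules, nor the identification of $K_0$ of Tate modules with $K_{-1}$.
\end{enumerate}

The square \eqref{eq:square} is Saito's. He proves that its non-connective version is cartesian by comparing two localization sequences, a strategy he credits to Schlichting \cite{Sa1}. Hennion \cite{Hen} follows that strategy for stable $\infty$-categories, and Heleodoro \cite{Hel} constructs the index map there. Localization theorems now have more conceptual proofs (see \cite{HM}), but we need none. Delooping $K$-theory by a double mapping cylinder with contractible ends goes back to Pedersen and Weibel \cite{PW}, who used Thomason's cylinder for additive categories. Tamme's excision theorem \cite{Ta} has a similar shape. The description of the torsor as a path space in Section \ref{sec:torsors} follows Saito \cite{Sa2}, and the idea behind it is due to Beilinson and Drinfeld.

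\subsection*{Outline of the Paper}
Section \ref{sec:prelim} fixes definitions and states the standard results we use. Section \ref{sec:index} proves Theorems \ref{thm:mv} and \ref{thm:general}. Section \ref{sec:torsors} deduces Theorem \ref{thm:ring}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible Ind, Pro and Tate Objects}
Fix an essentially small, idempotent complete exact category $\C$ and an infinite cardinal $\kappa$. Our definitions are those of \cite{BGW-T}. For an exact category $\D$, let $\Lex(\D)$ be the abelian category of left exact presheaves. The category $\Ind(\D)\subset\Lex(\D)$ consists of the colimits of admissible monics in $\D$ over directed posets of size at most $\kappa$. Put
\[
\sP=\Pro(\C)=\Ind(\C^{\op})^{\op},\qquad \sA=\Lex(\sP).
\]
We work inside $\sA$, where sums, intersections and quotients of subobjects always exist. The Gabriel--Quillen embedding theorem (\cite[A.7]{TT}, \cite[Appendix A]{Bu}), applied to $\C^{\op}$ and to $\sP$, gives the following.
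\begin{enumerate}[label=(A\arabic*)]
\item The category $\sA$ is Grothendieck abelian, and $\C\subset\sP\subset\sA$ are full, extension-closed subcategories with the induced exact structures.
\item For $M\in\sP$, the functor $\Hom(M,-)$ commutes with directed unions.
\item Given an epic $V\onto V''$ in $\sA$ and a map $M\to V''$ with $M\in\sP$, there is an admissible epic $N\onto M$ in $\sP$ such that $N\to V''$ lifts to $V$.
\end{enumerate}
An object of $\sP$ is a formal limit of admissible epics in $\C$. Its projections to the terms of this limit are admissible epics, and any map to an object of $\C$ factors through one of them. Thus:
\begin{enumerate}[label=(A\arabic*),start=4]
\item Every map from $M\in\sP$ to an object of $\C$ factors through an epic $M\onto Y$ with $Y\in\C$.
\end{enumerate}

\begin{definition}\label{def:tate}
An object $V\in\sA$ is an \emph{elementary Tate object} if it is a directed union of at most $\kappa$ subobjects $L_i\in\sP$, with $L_j/L_i\in\C$ for $i\le j$. These objects form the category $\sT=\elTate(\C)$. Those for which the $L_i$ can be taken in $\C$ form the category $\sI=\Ind(\C)$. A \emph{lattice} in $V$ is a subobject $L\in\sP$ with $V/L\in\sI$.
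\end{definition}

The categories $\sI$ and $\sT$ are extension-closed in $\sA$ and carry the induced exact structures; see \cite[Sections 3 and 5]{BGW-T}, or Remark \ref{rmk:closed} for a proof. An exact functor $\C\to\C'$ induces compatible exact functors on $\sP$, $\sI$ and $\sT$, and everything below is natural for these.

\subsection{Algebraic $K$-Theory}
For an exact category $\D$, let $\Kk_\D$ be Waldhausen's connective spectrum, let $BK_\D=|S_\bullet\D^\times|$, and let $K_\D=\Omega BK_\D=\Omega^\infty\Kk_\D$. The natural map $\D^\times\to K_\D$ is written $V\mapsto[V]$. We use three classical facts, the last only in Section \ref{sec:torsors}.
\begin{enumerate}[label=(K\arabic*)]
\item \emph{Additivity} \cite[Section 1.4]{Wa}. The functor $\Kk$ preserves finite products. If $0=F_{-1}\into F_0\into\cdots\into F_m=F$ is an admissible filtration of exact functors with exact quotients, then $F$ and $\bigoplus_jF_j/F_{j-1}$ induce homotopic maps on $\Kk$.
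\item \emph{Delooping} \cite[Section 1.5]{Wa}. The inclusion of the $1$-simplices $\D=S_1\D$ induces an equivalence $\Sigma\Kk_\D\to|\Kk_{S_\bullet\D}|$, and the natural map $|S_\bullet\D^\times|\to\Omega^\infty|\Kk_{S_\bullet\D}|$ is an equivalence. In this way $BK_\D\simeq\Omega^\infty\Sigma\Kk_\D$.
\item \emph{Cofinality} \cite[A.9.1]{TT}. If $\widehat{\D}$ is the idempotent completion of $\D$, then $K_\D\to K_{\widehat{\D}}$ is an equivalence onto a union of components.
\end{enumerate}

\begin{lemma}[Eilenberg swindle]\label{lem:swindle}
The $K$-theory spectra of $\sI$ and $\sP$, and of their idempotent completions, are contractible. The same holds for non-connective $K$-theory.
\end{lemma}
\begin{proof}
If $J\in\sI$ is the directed union of $X_i\in\C$, then $F(J)=\bigoplus_{\mathbb N}J$ is the directed union of the $X_i^{\oplus m}$, and so lies in $\sI$. The functor $F$ is exact and $1\oplus F\cong F$, so the identity of $\Kk_\sI$ is null. The same construction for $\C^{\op}$ gives such a functor on $\sP$. Both functors extend to the idempotent completions, and the argument applies equally to $\Kb$.
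\end{proof}

\section{The Index Map}\label{sec:index}

\subsection{Lattices}
We need two lemmas. The first is the only step that uses idempotent completeness. Its statement is close to \cite[Lemma 6.9]{BGW-T}, and its proof adapts the usual argument for the ``obscure axiom'' of exact categories \cite{Bu}.

\begin{lemma}\label{lem:nested}
Let $L\subset L'\subset V$ in $\sA$, with $L,L'\in\sP$ and $V/L\in\sI$. Then $L'/L\in\C$.
\end{lemma}
\begin{proof}
Put $X=L'/L$. By (A2), $X$ is contained in a subobject $Z\subset V/L$ with $Z\in\C$. Let $N\supset L'$ be the preimage of $Z$ in $V$, and put
\[
E=(L'\oplus N)/L,
\]
with $L$ embedded diagonally. The second projection makes $E$ an extension of $Z$ by $L'$, so $E\in\sP$. The first projection gives a map $r\colon E\to X$, which is split by the diagonal of $L'$.

By (A4), the composite $E\to X\subset Z$ factors through an epic $E\onto Y$ with $Y\in\C$. The image of $Y$ in $Z$ is $X$, so $r$ itself factors through $Y$. Hence $X$ is a retract of $Y$, and $X\in\C$.
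\end{proof}

Call a family of subobjects of $V\in\sA$ \emph{exhaustive} if its members lie in $\sP$ and every map $M\to V$ with $M\in\sP$ factors through a member. Taking $M=0$ and $M=L\oplus L'$, we see that an exhaustive family is non-empty and directed under inclusion.

\begin{lemma}\label{lem:extension}
Let $V'\into V\onto V''$ be exact in $\sA$, and let $\Fc'$ and $\Fc''$ be exhaustive families in $V'$ and $V''$. Then the subobjects $L\subset V$ with $L\cap V'\in\Fc'$ and with image in $\Fc''$ form an exhaustive family in $V$.
\end{lemma}
\begin{proof}
Such an $L$ lies in $\sP$ by (A1). Let $f\colon M\to V$ be a map with $M\in\sP$. Choose $L''\in\Fc''$ containing the image of $M$. By (A3), choose an admissible epic $N\onto L''$ in $\sP$ with a lift $g\colon N\to V$. Put $h=(f,g)\colon M\oplus N\to V$.

The subobject $h^{-1}(V')$ is the kernel of $M\oplus N\to L''$. It is therefore a pullback of $N\onto L''$ to $M$, and lies in $\sP$. So its image $\im(h)\cap V'$ is contained in some $L'\in\Fc'$. Now $L=L'+\im(h)$ contains $\im(f)$, has image $L''$ in $V''$, and meets $V'$ in $L'+(\im(h)\cap V')=L'$.
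\end{proof}

Let $0=V_0\subset V_1\subset\cdots\subset V_k$ be a flag in $S_k\sT$. A subobject $L\subset V_k$ induces a subobject $(L\cap V_j)/(L\cap V_i)$ of each $V_j/V_i$. Call $L$ \emph{adapted} if it induces a lattice in each $V_j/V_{j-1}$. It then induces a lattice in every $V_j/V_i$, because $\sP$ and $\sI$ are closed under extensions.

\begin{corollary}\label{cor:directed}
The adapted lattices of any flag form a non-empty directed poset.
\end{corollary}
\begin{proof}
We show that they form an exhaustive family. The case $k=0$ is trivial. For $k=1$, the subobjects $L_i$ of Definition \ref{def:tate} are lattices, since $V/L_i=\bigcup_{j\ge i}L_j/L_i\in\sI$, and they are exhaustive by (A2). For larger $k$, use induction and apply Lemma \ref{lem:extension} to $V_{k-1}\into V_k\onto V_k/V_{k-1}$.
\end{proof}

\begin{rmk}\label{rmk:closed}
The two lemmas use only (A1)--(A4), and they also show that $\sT$ and $\sI$ are extension-closed. Let $V',V''\in\sT$, and take for $\Fc',\Fc''$ the families of Definition \ref{def:tate}. Nested members of the resulting family in $V$ have quotient in $\C$, by Lemma \ref{lem:nested} in $V'$ and $V''$ and by (A1). For each $(L',L'')\in\Fc'\times\Fc''$, use (A3) to choose a member which contains $L'$ and whose image contains $L''$. Close these choices under a chosen upper bound for each pair. This gives a directed family of size at most $\kappa$ with union $V$, so $V\in\sT$. If $\Fc'$ and $\Fc''$ lie in $\C$, then so does this family, and $V\in\sI$.
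\end{rmk}

\subsection{The Sato Complex}
\begin{definition}\label{def:sato}
Let $\Gr_n$ be the category of chains
\[
L_0\subset\cdots\subset L_n\subset V\qquad\text{with}\qquad L_0\in\sP,\quad L_i/L_{i-1}\in\C,\quad V/L_n\in\sI .
\]
A sequence in $\Gr_n$ is exact if it is exact on $V$ and on each $L_i$. Omitting and repeating the $L_i$ makes $\Gr_\bullet$ a simplicial exact category. It has exact simplicial maps
\begin{equation}\label{eq:span}
\sT\xleftarrow{\ \epsilon\ }\Gr_\bullet\xrightarrow{\ \delta\ }S_\bullet\C,
\end{equation}
where $\epsilon$ remembers $V$, and $\delta$ remembers the quotients $L_j/L_i$, chosen once and for all.
\end{definition}

The category $\Gr_n$ is exact because, by the snake lemma, it is extension-closed among diagrams in $\sA$. By Lemma \ref{lem:nested} its objects are precisely the chains of lattices, so $\Gr_\bullet$ is the Sato complex of \cite{BGW}.

\begin{proposition}\label{prop:resolution}
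The map $\epsilon$ induces equivalences $|\Gr_\bullet^\times|\to\sT^\times$ and $|\Kk_{\Gr_\bullet}|\to\Kk_\sT$.
\end{proposition}
\begin{proof}
An object of $S_k\Gr_n$ over a flag $V_\bullet\in S_k\sT$ consists of a chain of lattices in each $V_j/V_i$, with these chains forming short exact sequences. Exactness says that they are all induced from the chain in $V_k$. So such an object is the same as a chain of $n+1$ adapted lattices. Thus $(S_k\Gr_n)^\times\to(S_k\sT)^\times$ is a covering of groupoids, whose fiber is the set of these chains.

After realizing in $n$, the homotopy fibers of
\[
|(S_k\Gr_\bullet)^\times|\to(S_k\sT)^\times
\]
are the nerves of the posets of adapted lattices. They are contractible by Corollary \ref{cor:directed}. The case $k=1$ is the first claim. Realizing in $k$ gives $|BK_{\Gr_\bullet}|\simeq BK_\sT$. This is the second claim, since $\Omega^\infty\Sigma$ commutes with realizations of connective spectra and detects equivalences between them.
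\end{proof}

\begin{definition}[\cite{BGW}]\label{def:index}
The torsor $\Tc_K$ is classified by $\delta\epsilon^{-1}\colon\sT^\times\to|S_\bullet\C^\times|=BK_\C$. The \emph{index map} is
\[
\Index=\delta\epsilon^{-1}\colon\Kk_\sT\to|\Kk_{S_\bullet\C}|\simeq\Sigma\Kk_\C,
\]
or the associated map of infinite loop spaces $K_\sT\to BK_\C$.
\end{definition}

\subsection{The Sato Complex as a Mapping Cylinder}
This subsection uses only that $\C$, $\sP$, $\sI$ and $\sT$ are extension-closed in $\sA$, with $\C\subset\sP\cap\sI$ and $\sP,\sI\subset\sT$. Form the double mapping cylinder
\[
H=\Kk_\sI\ \cup_{\Kk_\C}\ (\Kk_\C\wedge\Delta^1_+)\ \cup_{\Kk_\C}\ \Kk_\sP,
\]
with $\Kk_\sI$ at the end $0$ and $\Kk_\sP$ at the end $1$. Let $\sigma\colon H\to\Kk_\sT$ be the map defined by the square \eqref{eq:square}, and let $c\colon H\to\Sigma\Kk_\C$ collapse the two ends.

\begin{proposition}\label{prop:cylinder}
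There is a natural equivalence $\phi$ making the following diagram commute, where the right vertical map is that of {\rm(K2)}:
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{
& H\ar[dl]_\sigma\ar[d]^\phi\ar[r]^-c & \Sigma\Kk_\C\ar[d]^\simeq\\
\Kk_\sT & |\Kk_{\Gr_\bullet}|\ar[l]^-\epsilon\ar[r]_-\delta & |\Kk_{S_\bullet\C}|.
}}
\end{equation}
\end{proposition}
\begin{proof}
For an $n$-simplex $\theta\colon[n]\to[1]$ of $\Delta^1$, put $\D_\theta=\sI$ if $\theta\equiv0$, put $\D_\theta=\sP$ if $\theta\equiv1$, and put $\D_\theta=\C$ otherwise. For $\alpha\colon[m]\to[n]$ we have $\D_\theta\subset\D_{\theta\alpha}$. So $H_n=\bigvee_\theta\Kk_{\D_\theta}$ is a simplicial spectrum, and its realization is $H$. Define exact functors
\[
\phi_\theta\colon\D_\theta\to\Gr_n,\qquad V\mapsto(L_0\subset\cdots\subset L_n\subset V),\qquad
L_i=\begin{cases}0&\text{if }\theta(i)=0,\\ V&\text{if }\theta(i)=1.\end{cases}
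\]
Then $\alpha^*\phi_\theta=\phi_{\theta\alpha}$ on $\D_\theta$, so these functors define a simplicial map $\phi\colon H_\bullet\to\Kk_{\Gr_\bullet}$.

The composite $\epsilon\phi_\theta$ is the inclusion $\D_\theta\subset\sT$. The composite $\delta\phi_\theta$ is zero if $\theta$ is constant, and is the degeneracy $\theta^*\colon S_1\C\to S_n\C$ otherwise. Hence \eqref{eq:main} commutes, already before realization.

It remains to show that $\phi$ is an equivalence in each degree $n$. List the simplices as $\theta_0,\dots,\theta_{n+1}$, where $\theta_j(i)=1$ exactly when $i\ge j$. Since finite wedges of spectra are products, $\phi$ is induced in degree $n$ by
\[
u=\bigoplus_j\phi_{\theta_j}\colon\sP\times\C^n\times\sI\to\Gr_n .
\]
Put $L_{-1}=0$ and $L_{n+1}=V$. The exact functor $\gr=(L_j/L_{j-1})_{0\le j\le n+1}$ satisfies $\gr\circ\,u\cong1$. In the other direction, let $F_j$ be the exact endofunctor of $\Gr_n$ which intersects every term of a chain, including $V$, with $L_j$. Then $0=F_{-1}\into\cdots\into F_{n+1}=1$, and $F_j/F_{j-1}$ sends a chain to $\phi_{\theta_j}(L_j/L_{j-1})$. By (K1), $u\circ\gr$ induces the identity on $\Kk_{\Gr_n}$.
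\end{proof}

\subsection{The Index Map is an Equivalence}
\begin{proof}[Proof of Theorem \ref{thm:mv}]
In \eqref{eq:main}, the maps $\phi$ and $\epsilon$ are equivalences by Propositions \ref{prop:cylinder} and \ref{prop:resolution}. So $\sigma$ is an equivalence, which says that \eqref{eq:square} is a homotopy pushout. The map $c$ is an equivalence by Lemma \ref{lem:swindle}. The diagram gives $\Index\simeq c\,\sigma^{-1}$, and this is inverse to $\sigma c^{-1}\colon\Sigma\Kk_\C\to\Kk_\sT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For (1), apply the natural map $\D^\times\to K_\D$ to the span \eqref{eq:span} and use (K2). For (2), an exact sequence gives a path $[V_0]+[V_2]\simeq[V_1]$ in $K_\sT$. The index map preserves addition, and addition in $BK_\C$ is the tensor product of torsors. Assertion (3) has just been proved.

For (4), recall the definition of Saito's equivalence \cite[Section 3]{Sa1}. The non-connective version of \eqref{eq:square} has two contractible corners, so it defines a map $s\colon\Sigma\Kb_\C\to\Kb_\sT$. Saito's equivalence $\Kb_\C\to\Omega\Kb_\sT$ is the adjoint of $s$, up to the sign given by the order of the two corners. Let $\iota\colon\Kk\to\Kb$ be the natural map. It carries one square to the other, so $s\circ\Sigma\iota\simeq\iota\circ\sigma c^{-1}$. By Theorem \ref{thm:mv},
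\[
s\circ\Sigma\iota\circ\Index\simeq\iota .
\]
Thus $\Index$ is the map induced by $s^{-1}$, as claimed.
\end{proof}

\begin{rmk}
The same reasoning recovers the description of the index map as a localization boundary in \cite[Section 3.4]{BGW}. Let $q\colon\sT\to\sI/\C$ be the exact functor considered there, which kills $\sP$ and restricts to the projection on $\sI$. Then $q\sigma$ collapses the end $\Kk_\sP$ of $H$, leaving the mapping cone of $\Kk_\C\to\Kk_\sI$. By definition, the boundary map $\partial$ then collapses $\Kk_\sI$. Hence $\partial q\simeq\pm\Index$. Our cone point is at the end $1$, while the convention of \cite{BGW} puts it at $0$. This accounts for the sign $-1$ found there.
\end{rmk}

\section{$K$-Theory Torsors}\label{sec:torsors}

\subsection{The Torsor for General Tate Objects}\label{sub:alltate}
Let $\hP$, $\hI$ and $\hT$ be the closures of $\sP$, $\sI$ and $\sT$ under retracts in $\sA$. Adding complements to the outer terms of an extension shows that they are extension-closed. They are the idempotent completions, and $\hT=\Tate(\C)$. Let $\hGr_\bullet$ be given by Definition \ref{def:sato} for $\C$, $\hP$, $\hI$ and $\hT$. We need no directedness statement for these more general lattices.

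\begin{proposition}\label{prop:hat}
Let $j$ be the composite of $\Index^{-1}\colon BK_\C\to K_\sT$ with $K_\sT\to K_{\hT}$. Then $j$ is an equivalence of infinite loop spaces onto the component of $0$, and there is a natural commuting square
\begin{equation}\label{eq:hat}
\vcenter{\xymatrix{
|\hGr_\bullet^\times|\ar[r]^-\delta\ar[d]_\epsilon & BK_\C\ar[d]^j\\
\hT^\times\ar[r] & K_{\hT}.
}}
\end{equation}
\end{proposition}
\begin{proof}
The first claim follows from (K3). Proposition \ref{prop:cylinder} and Lemma \ref{lem:swindle} apply to the completed categories, so $\delta\colon|\Kk_{\hGr_\bullet}|\to\Sigma\Kk_\C$ is an equivalence. The inclusion $\Gr_\bullet\subset\hGr_\bullet$ commutes with $\delta$ and $\epsilon$, so $j\delta\simeq\epsilon$ on $\Omega^\infty|\Kk_{\hGr_\bullet}|$. Restrict this homotopy to $|\hGr_\bullet^\times|$.
\end{proof}

For any $V\in\hT$, we may therefore define $\Tc_K|_V$ as the space of paths from $0$ to $[V]$ in $K_{\hT}$. For $V\in\sT$ this agrees with Definition \ref{def:index}. The group $K_\C\simeq\Omega K_{\hT}$ acts on $\Tc_K|_V$, and makes it a torsor whenever it is non-empty. By \eqref{eq:hat}, this is so if $V$ has a lattice in the sense of $\hGr_0$.

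\subsection{Tate Modules}
Let $R$ be a commutative ring, and let $\C=P_f(R)$ be its category of finitely generated projective modules. We recall the following from Drinfeld \cite{Dr}.

A \emph{Tate $R$-module} is a topological direct summand of $R^{(\kappa)}\oplus R^\kappa$, for some $\kappa$. These modules form a full subcategory of $\hT$, which is all of $\hT$ when $\kappa=\aleph_0$ \cite[Theorem 5.30]{BGW-T}. Enlarging $\kappa$ maps the span \eqref{eq:span} to its analogue, so it does not change the torsor. We write $V_A$ for the completed base change of $V$ to an $R$-algebra $A$.

A \emph{coprojective lattice} in $V$ is an open submodule $L$ such that $V/L$ is projective and $L/U$ is finitely generated for every open submodule $U\subset L$. Then $V\cong L\oplus V/L$. The image of $L$ in $R^{(\kappa)}$ is finitely generated, so $L$ is a retract of some $R^n\oplus R^\kappa$. Since $V/L$ is discrete, it is a retract of some $R^{(\kappa)}\oplus R^n$. Thus $L\in\hP$ and $V/L\in\hI$. Nested coprojective lattices have quotient in $\C$, so chains of them are simplices of $\hGr_\bullet$.

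Let $\PicZ$ be the sheaf of Picard groupoids of graded lines. A \emph{determinant theory} on $V$ assigns a graded line $\Delta(L)$ to each coprojective lattice in each $V_A$, and an isomorphism
\begin{equation}\label{eq:det}
\Delta(L)\otimes\det(L'/L)\cong\Delta(L')
\end{equation}
to each inclusion $L\subset L'$. These data must be compatible with base change and with triples $L\subset L'\subset L''$. We use two facts.
\begin{enumerate}[label=(D\arabic*)]
\item Every Tate module has a coprojective lattice Nisnevich-locally \cite[Theorem 3.4]{Dr}.
\item Determinant theories on $V$ form a Nisnevich $\PicZ$-torsor $\Det_V$ \cite[Section 5.2]{Dr}. This is the determinantal torsor of Theorem \ref{thm:ring}.
\end{enumerate}

\subsection{The Determinant Torsor}
\begin{proof}[Proof of Theorem \ref{thm:ring}]
Regard $K$, $BK$ and $K_{\hT}$ as functors of a commutative $R$-algebra $A$, and write $a$ for Nisnevich sheafification. A $K$-theory torsor means a section of $aBK$. Since $a$ is left exact, Proposition \ref{prop:hat} shows that $j\colon aBK\to aK_{\hT}$ is a monomorphism of sheaves of infinite loop spaces. By (D1) and \eqref{eq:hat}, the class $[V]$ of a Tate module lies locally in $aBK$, and hence globally. So $V\mapsto[V]$ factors uniquely through $aBK$. This defines the torsor. Its fiber at $V$ is the sheafification of $A\mapsto\Tc_K|_{V_A}$.

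For multiplicativity, the path $[V_0]+[V_2]\simeq[V_1]$ given by an exact sequence lifts uniquely along $j$.

We turn to the determinant. The map $\det\colon K_A\to\PicZ_A$ is defined by its delooping $|S_\bullet P_f(A)^\times|\to B\PicZ_A$. This sends an edge $X$ to $\det X$, and a $2$-simplex $X'\into X\onto X''$ to the isomorphism $\det X'\otimes\det X''\cong\det X$. Let $Q_A$ be the nerve of the poset of coprojective lattices in $V_A$, and restrict \eqref{eq:hat} to $Q_A$. The composite $j\delta$ becomes the constant map at $[V_A]$. So a point of $\Tc_K|_{V_A}$ gives a null-homotopy of $\delta\colon Q_A\to BK_A$, and hence of the composite
\[
Q_A\to BK_A\to B\PicZ_A .
\]

The target is a $2$-type, so we can spell out such a null-homotopy. It consists of a graded line $\Delta(L)$ for each vertex and an isomorphism \eqref{eq:det} for each edge, subject to the compatibility for each triangle. The construction is natural in $A$ and in $V$. Changing the path by a loop $x\in K_A$ tensors every $\Delta(L)$ with $\det x$. We obtain a map of sheaves
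\[
\Tc_K|_V\to\Det_V,
\]
natural in $V$ and equivariant along $\det$.

Finally, $\det$ identifies $\tau_{\le1}aK$ with $\PicZ$. Indeed, $K_0$ and $K_1$ commute with filtered colimits, and for a local ring they are $\mathbb Z$ and the group of units. So $\tau_{\le1}\Tc_K|_V\to\Det_V$ is a map of $\PicZ$-torsors, by (D2), and is therefore an equivalence.
\end{proof}

\end{document}
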